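\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbG}{\mathbb{G}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\bd}{\mathbf{d}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\spe}{sp}

\title{Stable rationality of conic bundles\\ with discriminant of degree at least seven}
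\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X\to\mbP^{n-1}$, $n\ge 3$, be a very general nonsingular conic bundle in a split $\mbP^2$-bundle. We show that $X$ is not retract rational, hence not stably rational, once its discriminant has degree at least $7$, with the possible exception of one family of fivefolds. The bound does not depend on $n$ and cannot be lowered for any $n\ge5$.

\medskip\noindent
\textbf{Keywords.} Stable rationality; conic bundles; zero-cycles.\quad
\textbf{MSC.} 14E08, 14C25.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A variety is stably rational if its product with some projective space is rational. It is retract rational if a dense open subset of it is a retract of an open subset of an affine space. The first property implies the second. For a conic bundle over a projective space, one expects both to fail when the discriminant is large. This article asks how large it has to be. The ground field is $\mbC$.

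We consider the embedded conic bundles $X\to\mbP^{n-1}$ of Ahmadinezhad and Okada \cite{AO}. Each is given by a symmetric $3\times3$ matrix of forms on $\mbP^{n-1}$. Its \emph{type} is the triple $(d_0,d_1,d_2)$ of degrees of the diagonal entries, in decreasing order, and its discriminant $\Delta$ has degree $d_0+d_1+d_2$.

Threefolds are treated in \cite{HKT,BB,HT,EGS}. In arbitrary dimension, \cite[Theorem 1.1]{AO} shows that a very general nonsingular $X$ is not stably rational if $-K_X$ is not ample, a hypothesis which forces $\deg\Delta\ge2n$. For type $(d,d,d)$ their bound $d\ge n$ was lowered to $d\ge n-2\ge2$ by Nicaise and Ottem \cite{NO}, and for retract rationality by Fiammengo and L\"uders \cite{FL}. Schreieder's method \cite{Sch} leads to logarithmic bounds; see Lange and Zhang \cite{LZ}. Recently Hotchkiss \cite{Ho}, in degree at least $5$, and B\"ohning, von Bothmer, Pirutka and Zhang \cite{BBPZ}, in degree $4$, proved that very general hypersurfaces of every positive dimension are stably irrational. Together with \cite[\S6]{NO}, this settles type $(d,d,d)$ for $d\ge4$ and all $n$.

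Our main result covers all types, with a constant bound.

\begin{Thm}\label{thm:main}
Let $n\ge3$, let $\mcE$ be a sum of three line bundles on $\mbP^{n-1}$, and let $X\subset\mbP(\mcE)$ be a very general member of a complete linear system of relative degree $2$. Assume that $X\to\mbP^{n-1}$ is a nonsingular conic bundle with
\[
\deg\Delta\ge7 .
\]
If $n=5$, assume also that its type is not $(3,3,1)$. Then $X$ is not retract rational. In particular, it is not stably rational.
\end{Thm}

The number $7$ is optimal for every $n\ge5$. Indeed, the types with $\deg\Delta\le6$ are the following.
\begin{center}
\begin{tabular}{c|c|l}
type & $\deg\Delta$ & general member\\ \hline
$(0,0,0)$, $(1,1,1)$, $(2,2,0)$ & $0,3,4$ & rational\\
$(3,1,1)$ & $5$ & birational to a smooth cubic $n$-fold\\
$(2,2,2)$ & $6$ & rational for $n\ge5$\\
$(4,2,0)$ & $6$ & birational to a one-nodal quartic double $n$-fold
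\end{tabular}
\end{center}
Theorem \ref{thm:main} thus falls short of a full classification in three places: it does not decide type $(3,1,1)$, type $(4,2,0)$, or the fivefolds of type $(3,3,1)$. For the two series in \cite[Corollaries 1.2 and 1.3]{AO} the answer is complete.

\begin{Cor}\label{cor:bideg}
Let $n\ge3$ and $d\ge1$. A very general hypersurface of bidegree $(d,2)$ in $\mbP^{n-1}\times\mbP^2$ is stably rational if and only if $d=1$, or $d=2$ and $n\ge5$.
\end{Cor}

\begin{Cor}\label{cor:double}
Let $n\ge3$ and $d\ge1$. The double cover of $\mbP^{n-1}\times\mbP^1$ with very general branch divisor of bidegree $(2d,2)$ is stably rational if and only if $d=1$.
\end{Cor}

Following Shokurov, \cite[Conjecture 1.6]{AO} predicts stable irrationality for very general standard conic bundles over a base $S$ with $|2K_S+\Delta|\ne\emptyset$. For embedded conic bundles we obtain this without the flatness assumed in \cite[Corollary 1.5(2)]{AO}.

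\begin{Cor}\label{cor:discr}
Let $X\to\mbP^{n-1}$ be a very general nonsingular embedded conic bundle. Then $X$ is not retract rational in either of the following cases.
\begin{itemize}
\item[\rm(1)] $n\ge4$ and $|2K_{\mbP^{n-1}}+\Delta|\ne\emptyset$.
\item[\rm(2)] $n\ge7$ and $|K_{\mbP^{n-1}}+\Delta|\ne\emptyset$.
\end{itemize}
\end{Cor}

\paragraph{The argument.}
If $X$ is retract rational, then in an affine degeneration $Y$ of $X$ every smooth point, over any field, can be moved to infinity along rational curves defined over that field. We construct degenerations $Y$ which map to an elliptic curve. The rational curves must then stay in a fibre, so the point has class zero in the Chow group of that fibre. Our fibres are cubic hypersurfaces whose equations contain a chain
\[
a y_1^2+y_1y_2^2+\dots+y_{k-1}y_k^2 ,
\]
and we find a nonzero class on them by induction on $k$. Each step adds a variable without raising the degree. A few cases with $n\le6$ are handled by unramified cohomology.

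Several ingredients come from earlier work. The specialisation of $R$-equivalence is due to Koll\'ar \cite{Ko} and Madore. Affine degenerations are used in \cite{LZ}. Degenerating to a hypersurface which is singular along a nonlinear subvariety, and then rescaling the normal directions, is the main device of \cite{BBPZ}; see also the quartic fivefolds of \cite{NO}. Our induction step can be read as an iterable form of the obstruction which Bogomolov and Prokhorov \cite{BP} attach to a fixed curve of an involution. The examples in small dimension follow the pattern of \cite{HPT,Sch}.

\section{Embedded conic bundles and their limits}

\subsection{Types}

Let $\bd=(d_0,d_1,d_2)$, where $d_0\ge d_1\ge d_2\ge0$ have the same parity. A hypersurface of type $\bd$ in a split $\mbP^2$-bundle over $\mbP^{n-1}$ has an equation
\begin{equation}\label{eq:type}
\sum_{0\le i\le j\le2}a_{ij}\,\xi_i\xi_j=0,\qquad \deg a_{ij}=\tfrac12(d_i+d_j),
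\end{equation}
where the $a_{ij}$ are forms on $\mbP^{n-1}$. As in \cite{AO}, a conic bundle is required to be a Mori fibre space. By \cite[Proposition 2.11]{AO}, the nonsingular embedded conic bundles have type $(0,0,0)$ or a type with $d_1>0$. In the notation of that paper,
\[
[\lambda,\mu,\nu]=\bigl[\tfrac12(d_1+d_2),\ \tfrac12(d_0+d_2),\ \tfrac12(d_0+d_1)\bigr].
\]
We order types componentwise.

\begin{Lem}\label{lem:minimal}
A type with $d_1>0$ and $d_0+d_1+d_2\ge7$ is either $(3,3,1)$, or $(3,3,3)$, or is greater than or equal to one of
\[
(5,1,1),\qquad(6,2,0),\qquad(4,4,0),\qquad(4,2,2).
\]
\end{Lem}

\begin{proof}
In the odd case, either $d_0\ge5$ or $d_0=d_1=3$. In the even case, $d_1\ge2$ and the sum is at least $8$. So either $d_0\ge6$, or $d_0=d_1=4$, or $\bd=(4,2,2)$.
\end{proof}

We work with affine equations. Consider polynomials in $n-1$ \emph{base variables} and two \emph{fibre variables} $(\xi_1,\xi_2)$. Such a polynomial is \emph{bounded by $\bd$} if it has the shape \eqref{eq:type} with $\xi_0=1$, where $a_{ij}$ is a polynomial of degree at most $\frac12(d_i+d_j)$ in the base variables. It is \emph{generic} if the coefficients of all the monomials so allowed are algebraically independent over $\mbQ$.

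A very general conic bundle of type $\bd$ is birational to the zero locus of a generic polynomial. Retract rationality is unaffected by extensions of algebraically closed fields. Hence, for fixed $n$ and $\bd$, either all generic polynomials over algebraically closed fields of characteristic $0$ define retract rational varieties, or none does. In the first case we say that $(n,\bd)$ is \emph{retract rational}.

\subsection{Affine limits}

\begin{Def}\label{def:limit}
An affine $\mbC$-scheme $Y$ is a \emph{limit of $(n,\bd)$} if $Y\cong\Spec A/(t,G)$, where
\begin{itemize}
\item $A$ is a smooth $\mbC[[t]]$-algebra, $A/tA$ is a domain, and $G\in A\setminus tA$;
\item $\Spec A[1/t]$ is an open subset of $\mbA^{n+1}_{\mbC((t))}$, with coordinates in which $G$ is a polynomial bounded by $\bd$.
\end{itemize}
\end{Def}

A limit of $(n,\bd)$ is also a limit of $(n,\bd')$ for every $\bd'\ge\bd$. There are two further ways to change the type.

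\begin{Lem}\label{lem:change}
Let $Y,A,G$ be as in Definition \ref{def:limit}, with fibre variables $(s,v)$.
\begin{itemize}
\item[\rm(1)] Suppose that $d_2=1$ and that $G-uv^2$ does not involve $v$, where $u$ is a base variable and a unit of $A$. Then $Y$ is a limit of $(n,(d_0+1,d_1+1,0))$.
\item[\rm(2)] Suppose that $G=v^2+g_0+g_1s+g_2s^2$, where $g_0,g_1,g_2$ are polynomials in the base variables of degrees at most $4,3,3$. Suppose that some base variable $y$ has degree at most $2$ in $g_0,g_1$ and does not occur in $g_2$. Then $Y$ is a limit of $(n,(4,2,2))$.
\end{itemize}
\end{Lem}

\begin{proof}
For (1), use the polynomial $uG$ and the fibre variables $(s,uv)$.

For (2), choose $M$ with $t^Mvg_2\in tA$, and replace the coordinate $v$ by $\rho=s^2+t^Mv$. The polynomial
\[
G+t^Mvg_2=t^{-2M}(\rho-s^2)^2+g_0+g_1s+g_2\rho
\]
is congruent to $G$ modulo $tA$. It has total degree at most $4$, and degree at most $2$ in the pair $(\rho,y)$. With this pair as fibre variables, it is bounded by $(4,2,2)$.
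\end{proof}

\begin{Lem}\label{lem:escape}
Let $(n,\bd)$ be retract rational and let $Y$ be a limit of it. Let $E\supset\mbC$ be a field and $P\in Y(E)$ a smooth point. Then there are points $P=P_1,\dots,P_m\in Y(E)$ and rational maps $f_1,\dots,f_m\colon\mbP^1_E\dashrightarrow Y_E$ such that $f_i(0)=P_i$ for all $i$, $f_i(\infty)=P_{i+1}$ for $i<m$, and $f_m$ is not regular at $\infty$.
\end{Lem}

\begin{proof}
Choose a generic complex polynomial $G^*$ whose coefficients are algebraically independent over the field generated by $t$ and the coefficients of $G$. For large $N$, the polynomial $G+t^NG^*$ is generic and congruent to $G$ modulo $tA$. So we may assume that $G$ is generic. Then $\mcY=\Spec A/(G)$ is smooth over $\mbC[[t]]$ at $P$, and its geometric generic fibre is integral and retract rational.

Choose a dense open subset $W$ of that fibre, an open subset $W'$ of an affine space, and morphisms $W\xrightarrow{\iota}W'\xrightarrow{r}W$ with $r\iota=\mathrm{id}$. Take a regular function on $\mcY$ which is not constant on $W$. It takes all but finitely many values on $W$, so it has negative valuation at some point $Q\in W$. After replacing $t$ by a root of $t$, all these data are defined over $\mbC((t))$.

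By Hensel's lemma, the lifts of $P$ to $\mcY(E[[t]])$ are Zariski dense in $\mcY_{E((t))}$. Choose a lift $\tilde P$ lying in $W$. Let $\overline{\mcY}$ be a projective compactification of $\mcY$ over $\mbC[[t]]$. Applying $r$ to the line through $\iota(\tilde P)$ and $\iota(Q)$ gives a morphism $\mbP^1_{E((t))}\to\overline{\mcY}$ which sends two rational points to $\tilde P$ and $Q$.

Resolve the rational map $\mbP^1_{E[[t]]}\dashrightarrow\overline{\mcY}$ by blowing up closed points. The reduced geometric special fibre is a tree of projective lines. The two sections meet it in $E$-points, of which the first maps to $P$ and the second maps outside $Y$. The path joining these points in the tree is unique, so the Galois group preserves each of its components and nodes. It is therefore a chain of copies of $\mbP^1_E$ meeting in $E$-points. Follow this chain up to the first node or end point which maps outside $Y$.
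\end{proof}

We deduce two criteria. Galois cohomology is taken with coefficients in $\mbZ/2$.

\begin{Prop}\label{prop:criteria}
Let $(n,\bd)$, $Y$, $E$ and $P$ be as in Lemma \ref{lem:escape}.
\begin{itemize}
\item[\rm(1)] Let $p\colon Y\to V$ be a morphism to an elliptic curve, and let $Y_P$ be the fibre of $Y_E\to V_E$ over $p(P)$. Then $[P]=0$ in $\CH_0(Y_P)$.
\item[\rm(2)] Let $\alpha=(x_1,\dots,x_r)$ be a symbol of units on $Y$. Suppose that $\alpha(Q)=0$ for every field $\kappa\supset\mbC$ and every $Q\in Y(\kappa((\pi)))\setminus Y(\kappa[[\pi]])$. Then $\alpha(P)=0$ in $H^r(E)$.
\end{itemize}
\end{Prop}

\begin{proof}
(1) Each $p\circ f_i$ is constant. Hence $f_i$ is a proper morphism from its domain of definition to $Y_P$. Pushing forward the divisor of the coordinate of $\mbP^1$ gives $[P_i]=[P_{i+1}]$ for $i<m$, and $[P_m]=0$.

(2) The class $f_i^*\alpha$ has no residue at the closed points where $f_i$ is regular. At the other closed points it vanishes over the completion. So it has no residues at all, and comes from a class in $H^r(E)$. Evaluating at $0$ and $\infty$ gives $\alpha(P_i)=\alpha(P_{i+1})$ for $i<m$. Finally $\alpha(P_m)$ vanishes over the completion $E((\pi))$ at $\infty$, hence over $E$.
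\end{proof}

\section{Stable non-rationality}

\subsection{Specialising zero-cycles to the discriminant}

Let $S$ be a scheme of finite type over a field containing $\mbC$, and let $d$ be an element of that field. Call a closed point of $S$ \emph{split} if $d$ is a nonzero square in its residue field. Let $N_d(S)$ be the group of zero-cycles which have even multiplicity at every non-split point, and put
\[
C_d(S)=\CH_0(S)/\text{image of }N_d(S).
\]
In particular $C_0(S)=\CH_0(S)/2$. Push-forward of zero-cycles preserves $N_d$, since a split point has even degree over a non-split one.

Put $q_d=z_1^2-dz_2^2$ if $d\ne0$. If $d=0$, let $q_d=z_1^2$, a form in the single variable $z_1$. Let $\ord$ be a discrete valuation for which $d$ is zero or a unit. If $d$ is not a nonzero square in the residue field, then
\begin{equation}\label{eq:norm}
\ord q_d(z)=2\min_i\ord z_i .
\end{equation}

\begin{Lem}\label{lem:step}
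Let $R\supset\mbC$ be an excellent discrete valuation ring with uniformiser $\pi$, fraction field $E$ and residue field $\kappa$, and let $d\in R^\times\cup\{0\}$. Let $T\subset\mbA^m_\mbC$ be an affine open subset with $m\ge2$, let $\ell$ be a unit on $T$, and let $F$ be a regular function on $T_R$ with reduction $\bar F\ne0$. Put
\[
Y=\{F+\pi\ell\,q_d(z)=0\}\subset T_E\times\Spec E[z],\qquad Z=\{\bar F=0\}\subset T_\kappa .
\]
Then there is a homomorphism $\phi\colon C_d(Y)\to C_{\bar d}(Z)$ with the following property. If $P\in Y(E)$ projects to a point of $T(R)$ whose reduction $\bar P$ lies on $Z$, then $\phi[P]=[\bar P]$.
\end{Lem}

\begin{proof}
Let $p\colon Y\to T_E$ be the projection. For a closed point $Q$ of $T_E$, let $\spe(Q)$ be the divisor of $\pi$ on the closure of $Q$ in $T_R$; this is a zero-cycle on $T_\kappa$. Computing it on the normalisation of the closure shows that $\spe$ maps $N_d(T_E)$ into $N_{\bar d}(T_\kappa)$. For a zero-cycle $\gamma$ on $Y$, let $\phi(\gamma)$ be the part of $\spe(p_*\gamma)$ supported on $Z$. This has the stated value on $P$, and it maps $N_d(Y)$ into $N_{\bar d}(Z)$.

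Let $C$ be the normalisation of an integral closed curve in $Y$, and let $f\in E(C)^\times$. We must show that $\phi(\divi_Cf)$ vanishes in $C_{\bar d}(Z)$. Let $C'\supset C$ be the largest open subset of the projective model of $C$ on which $p$ is regular. At a point of $C'\setminus C$ some $z_i$ has a pole, while $q_d(z)=-F/\pi\ell$ is regular. Such a point is split by \eqref{eq:norm}. So we may replace $\divi_Cf$ by $\divi_{C'}f$.

If $p$ is constant on $C$, then $C'$ is projective and $p_*\divi_{C'}f=0$. Otherwise, let $\mcC$ be the normalisation in $E(C)$ of the closure of $p(C)$ in $T_R$. It is finite over $T_R$ and has generic fibre $C'$. For a prime divisor $D$ of $\mcC$, consider the tame symbol
\[
\partial_D\{f,g\}=(-1)^{\ord_Df\,\ord_Dg}\,\bigl(g^{\ord_Df}/f^{\ord_Dg}\bigr)\big|_D .
\]
The divisors of the functions $\partial_D\{f,\pi\}$ add up to zero \cite[Proposition 1]{Ka}. Separating the horizontal divisors from the vertical ones gives an equality of cycles
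\[
\spe(p_*\divi_{C'}f)=-\sum_{D\subset\mcC_\kappa}p_*\divi_D\partial_D\{f,\pi\}.
\]
If $p(D)\subset Z$, the term of $D$ is rationally trivial on $Z$.

Suppose that $p(D)\not\subset Z$. Then $F$ is a unit at the generic point of $D$, and $\pi=-F/\ell q_d(z)$ in $E(C)$. Hence
\[
\divi_D\partial_D\{f,\pi\}=(\ord_Df)\,\divi_D\bar F-\divi_D\partial_D\{f,q_d(z)\}.
\]
The cycle $p_*\divi_D\bar F$ is supported on $Z$. It represents the image of $p_*[D]$ under the Gysin map $\CH_1(T_\kappa)\to\CH_0(Z)$ of \cite[\S2.6]{Fu}. This image is zero, because $T$ is open in $\mbA^m$ with $m\ge2$, so that $\CH_1(T_\kappa)=0$.

It remains to see that $\divi_D\partial_D\{f,q_d(z)\}$ lies in $N_{\bar d}$. We compute it on the normalisation of $D$. If $\bar d$ is a nonzero square in $\kappa(D)$, every point is split and there is nothing to prove. If not, \eqref{eq:norm} lets us write $q_d(z)=g^2q_d(z')$, with $z'$ integral and $q_d(z')$ a unit at the generic point of $D$. Then $\partial_D\{f,q_d(z)\}$ is a square times a power of $q_{\bar d}(\bar z')$. By \eqref{eq:norm} again, it has even order at every non-split point.
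\end{proof}

\subsection{A chain of cubic hypersurfaces}

For $k\ge0$ we set
\[
\Phi_k=1+u^3+uv^2+\sum_{i=1}^ky_{i-1}y_i^2,\qquad
T_k=\{(u,v,y_1,\dots,y_k): uy_1\cdots y_k\ne0\}.
\]
We regard $y_0$ as a parameter. For a nonzero element $a$ of a field containing $\mbC$, let $\Phi_k(a)$ be obtained by putting $y_0=a$, and let $U_k(a)$ be its zero locus in $T_k$ over that field. The polynomial $\Phi_k$ is invariant under the scaling
\begin{equation}\label{eq:scale}
y_i\longmapsto\lambda^{(-2)^{k-i}}y_i\qquad(0\le i\le k),
\end{equation}
which identifies $U_k(a)$ with $U_k(a\lambda^{(-2)^k})$.

Let $\mcU_k=\{\Phi_k=0\}\subset\mbG_m\times T_k$ be the total space, with $y_0$ the coordinate on $\mbG_m$. Put
\[
S_k=\{y_k=1\}\subset\mbG_m\times T_k,\qquad B_k=\mcU_k\cap S_k .
\]
By \eqref{eq:scale} we have $\mcU_k\cong B_k\times\mbG_m$. The curve $B_0$ is open in a smooth plane cubic. For $k\ge1$, solving for $y_0$ identifies $\mcU_k$ with an open subset of $T_k$. So $B_k$ is a smooth irreducible affine variety of dimension $k+1$.

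Let $E_k=\mbC(B_k)$, and let $a_k\in E_k$ be the function $y_0$. The generic point of $B_k$ gives an $E_k$-rational point $\eta_k$ of $U_k(a_k)$.

\begin{Lem}\label{lem:constant}
Let $E=\mbC(S_k)$, and let $a\in E$ be the function $y_0$. Then $\CH_0(U_k(a))/2=0$.
\end{Lem}

\begin{proof}
Every closed point of $B_k$ lies on a closed irreducible curve, and the Picard group of a smooth affine complex curve is divisible. Hence $\CH_0(B_k)/2=0$.

The field $E$ is purely transcendental over $\mbC(a)$. By homotopy invariance and localisation \cite[\S\S1.8--1.9]{Fu}, base change from $\mbC(a)$ to $E$ is surjective on $\CH_0$. So we may work over $\mbC(a)$. For $k=0$ we have $a=1$, and the variety is $B_0$. For $k\ge1$ it is the generic fibre of $y_0\colon\mcU_k\to\mbG_m$. The same two properties then give surjections from $\CH_0(B_k)$ onto $\CH_1(B_k\times\mbG_m)=\CH_1(\mcU_k)$, and from there onto $\CH_0$ of the generic fibre.
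\end{proof}

\begin{Prop}\label{prop:chain}
For every $k\ge1$, the class of $\eta_k$ in $C_{a_k}(U_k(a_k))$ is nonzero.
\end{Prop}

\begin{proof}
Let $\bar B$ be the projective model of $B_0$. The isomorphism $\Pic(\bar B_{E_0})/\Pic(\bar B)\cong\End(\bar B)$ sends $\eta_0$ to the identity, which is not divisible by $2$. The points of $\bar B\setminus B_0$ are defined over $\mbC$. Hence $[\eta_0]\ne0$ in $C_0(U_0(a_0))$. This starts an induction.

We pass from $k\ge0$ to $k+1$. Let $E=\mbC(S_k)$, and let $R\subset E$ be the local ring along $B_k$. Its residue field is $E_k$, and $\pi=-\Phi_k|_{S_k}$ is a uniformiser. Let $a=y_0|_{S_k}\in R^\times$. The projection $S_k\to T_k$ gives a point $\theta\in T_k(R)$ with reduction $\eta_k$. Consider
\[
X'=\{\Phi_k(a)+\pi y_kz_1^2=0\}\subset T_{k,E}\times\mbA^1,
\]
where $y_k$ means $1$ if $k=0$. It contains the point $P=(\theta,1)$.

Put $d=0$ if $k=0$, and $d=a$ otherwise. Apply Lemma \ref{lem:step} with $F=\Phi_k(a)$ and $\ell=y_k$. Then $X'$ is closed in the scheme $Y$ of that lemma, and $\phi[P]=[\eta_k]\ne0$. Thus $[P]\ne0$ in $C_d(X')$. The divisor $\{z_1=0\}$ of $X'$ is $U_k(a)$. By Lemma \ref{lem:constant} and the localisation sequence, $[P]$ remains nonzero in $C_d(X'\setminus\{z_1=0\})$.

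Now apply \eqref{eq:scale} with $\lambda=\pi$, and put $y_{k+1}=z_1$. This identifies $X'\setminus\{z_1=0\}$ with $U_{k+1}(a')$, where $a'=a\pi^{(-2)^k}$. It takes the pair $(a,P)$ to an $E$-point of $B_{k+1}$, given by a morphism $S_k\setminus B_k\to B_{k+1}$. That morphism is an isomorphism, whose inverse is \eqref{eq:scale} with $\lambda=y_k^{-1}$. So $(E,a',P)$ is identified with $(E_{k+1},a_{k+1},\eta_{k+1})$. If $k\ge1$, then $a'/d$ is a square and the step is complete.

If $k=0$, we have shown that $[\eta_1]\ne0$ in $\CH_0(U_1(a_1))/2$, and we must check that the points split by $a_1$ have class zero. They are push-forwards of points of $U_1(a_1)_L\cong U_1(1)_L$, where $L=E_1(\sqrt{a_1})$. But $U_1(1)$ is an affine open subset of a smooth complex cubic surface. That surface is rational, so its $\CH_0$ over $L$ is generated by any complex point, which we may take outside $U_1(1)$. Hence $\CH_0(U_1(1)_L)=0$.
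\end{proof}

\begin{Cor}\label{cor:fibre}
Let $k\ge1$, and let
\[
W_k=\{\Phi_k(\tau^{-1})+y_k(z_1^2-\tau^{-1}z_2^2)=0\}\subset T_k\times\mbA^2
\]
over $\mbC((\tau))$. There are a field extension $E$ of $\mbC((\tau))$ and a smooth point $P\in W_k(E)$ such that $[P]\ne0$ in $\CH_0(W_{k,E})$.
\end{Cor}

\begin{proof}
Take $R=E_k[[\pi]]$ and $E=E_k((\pi))$. Consider the point $P=(\eta_k,0,0)$ on
\begin{equation}\label{eq:last}
\Phi_k(a_k)+\pi y_k(z_1^2-a_kz_2^2)=0 .
\end{equation}
It is smooth, since $\partial\Phi_k/\partial y_k=2y_{k-1}y_k$ is a unit. Its class is nonzero by Lemma \ref{lem:step} and Proposition \ref{prop:chain}.

Embed $\mbC((\tau))$ in $E$ by $\tau\mapsto a_k^{-1}\pi^{2^k}$. Choose $\lambda\in\{\pi,\pi^{-1}\}$ so that $a_k\lambda^{(-2)^k}=\tau^{-1}$. Both $\pi/\lambda$ and $a_k\tau$ are squares in $E$. Hence \eqref{eq:scale}, followed by a rescaling of $z_1$ and $z_2$, identifies \eqref{eq:last} with $W_{k,E}$.
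\end{proof}

\subsection{Limits over an elliptic curve}

Put $r_1=w-x^2+1$ and $r_2=s^2-wx$. The equations $r_1=r_2=0$ define in $\mbA^3$ the affine part of the elliptic curve
\[
V\colon\ s^2=x^3-x .
\]
Expanding gives the identity
\begin{equation}\label{eq:resultant}
r_2^2-xr_1r_2+wr_1^2=s^4+s^2(x^3-3wx-x)+w\bigl((w+1)^2-x^2\bigr).
\end{equation}
We denote this polynomial by $N$. It is the resultant of $\zeta^3-\zeta-s^2$ and $\zeta^2+x\zeta+w$, which explains why it has degree only $3$ in $(x,w)$.

Fix a point $(x_0,s_0)\in V$ with $3x_0^2=4$, and put $\sigma=s-s_0$. Since $s_0\ne0$ and $3x_0^2-1\ne0$, both $\sigma$ and $4-3x^2$ have a simple zero at this point.

Let $n\ge6$ and $k=n-4$. With the convention $y_k=1$, define
\begin{align*}
A&=\mbC[[t]]\bigl[s,x,w,z_1,z_2,v,h^{\pm1},u^{\pm1},y_1^{\pm1},\dots,y_{k-1}^{\pm1}\bigr]\big/(r_1-tz_1,\ r_2-tz_2),\\
\Psi&=\sigma h^3+\sigma^2u^3+uv^2+hy_1^2+y_1y_2^2+\dots+y_{k-1}y_k^2,\\
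G&=\Psi+z_2^2-xz_1z_2+wz_1^2=\Psi+t^{-2}N .
\end{align*}
Since $r_1=r_2=0$ defines a smooth irreducible curve, $A$ is smooth over $\mbC[[t]]$ and $A/tA$ is a domain. Moreover, $\Spec A[1/t]$ is open in the affine space with the $n+1$ coordinates
\[
s,\ x,\ w,\ h,\ u,\ v,\ y_1,\dots,y_{k-1}.
\]
Let $Y_n=\Spec A/(t,G)$, and let $p\colon Y_n\to V$ be the projection.

\begin{Lem}\label{lem:limit}
The scheme $Y_n$ is a limit of $(n,\bd)$ for $\bd=(5,1,1)$, $(6,2,0)$, $(3,3,1)$ and $(4,4,0)$. If $n\ge7$, the same holds for $\bd=(4,2,2)$.
\end{Lem}

\begin{proof}
With fibre variables $(y_1,v)$, the polynomial $G$ is bounded by $(5,1,1)$. Indeed, the coefficients of $y_1^2$, $v^2$ and $y_1$ are $h$, $u$ and $y_2^2$, and the remaining terms have degree at most $5$ by \eqref{eq:resultant}. Lemma \ref{lem:change}(1) then gives $(6,2,0)$.

Next, replace the coordinate $y_1$ by $e=s+t^3y_1$. Since $e^2-s^2\in t^3A$, the element
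\[
G'=G+t^{-2}s^2(e^2-s^2)
\]
is congruent to $G$ modulo $tA$. By \eqref{eq:resultant},
\begin{align*}
G'={}&t^{-2}\Bigl(s^2(e^2+x^3-3wx-x)+w\bigl((w+1)^2-x^2\bigr)\Bigr)+\sigma h^3+\sigma^2u^3+uv^2\\
&+t^{-6}h(e-s)^2+t^{-3}(e-s)y_2^2+\sum_{i=3}^ky_{i-1}y_i^2 .
\end{align*}
Take $(s,v)$ as fibre variables. Then $G'=uv^2+g_0+g_1s+g_2s^2$, where each $g_i$ has degree at most $3$ in the base variables. So $G'$ is bounded by $(3,3,1)$, and Lemma \ref{lem:change}(1) gives $(4,4,0)$.

Finally let $n\ge7$, so that $y_2$ is a base variable. Keep the coordinate $s$, replace $u$ by $1/u$, and divide all the other coordinates by $u$. Then
\[
u^{-3}G'=(v/u)^2+g_0'+g_1's+g_2's^2,
\]
where each $g_i'=u^{-3}g_i$ has degree at most $3$ in the new base variables. The variable $y_2/u$ has degree at most $2$ in $g_0',g_1'$ and does not occur in $g_2'$. Lemma \ref{lem:change}(2) gives $(4,2,2)$.
\end{proof}

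\begin{Prop}\label{prop:large}
None of the pairs $(n,\bd)$ in Lemma \ref{lem:limit} is retract rational.
\end{Prop}

\begin{proof}
We restore $y_k$ as a homogenising variable. The generic fibre of $p$ is then the open subset $huy_1\cdots y_k\ne0$ of the projective cubic
\[
\sigma h^3+\sigma^2u^3+uv^2+hy_1^2+\sum_{i=2}^ky_{i-1}y_i^2+y_k(z_2^2-xz_1z_2+wz_1^2)=0 .
\]
Embed $\mbC(V)$ in $\mbC((\tau))$ by completing at $(x_0,s_0)$ and putting $\sigma=\tau^3$. The binary form in $z$ represents $1$, and its discriminant $x^2-4w=4-3x^2$ has order $3$ in $\tau$. So it is equivalent to $z_1^2-\tau^{-1}z_2^2$ over $\mbC((\tau))$. In the coordinates $h'=\tau h$, $u'=\tau^2u$, $v'=v/\tau$, the first four terms become
\[
h'^3+u'^3+u'v'^2+\tau^{-1}h'y_1^2 .
\]
Passing to the chart $h'=1$, we find that the generic fibre of $p$ becomes isomorphic to $W_k$ over $\mbC((\tau))$.

By Corollary \ref{cor:fibre}, there is a smooth point $P\in Y_n(E)$, for some field $E$, whose class in $\CH_0$ of its fibre is nonzero. The assertion follows from Proposition \ref{prop:criteria}(1).
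\end{proof}

\subsection{Small dimensions}

\begin{Prop}\label{prop:small}
Let $3\le n\le6$. Then $(n,\bd)$ is not retract rational for $\bd=(5,1,1)$, $(6,2,0)$, $(4,4,0)$ and $(4,2,2)$. If $n\le4$, the same holds for $\bd=(3,3,1)$.
\end{Prop}

\begin{proof}
Fix a transcendental number $\epsilon$, and put
\begin{align*}
H_4&=v^2+s(y_1^2-x^2)+sx\,y_2^2+\epsilon\,x(1+s)^2(1+x)^2,\\
H_6&=v^2+sw(y_1^2-x^2)+s\,y_2^2+sx\,y_3^2+\epsilon\,(wx^3+s^2x^3+s^2w^3+swx).
\end{align*}
Let $H_3$ be obtained from $H_4$ by omitting the variable $y_2$, and $H_5$ from $H_6$ by omitting $y_3$. Put $\alpha=(s,x)$ and $\mu=s$ if $n\le4$. Put $\alpha=(s,w,x)$ and $\mu=sw$ if $n\ge5$. Let $Y$ be the open subset of $\{H_n=0\}\subset\mbA^{n+1}$ where the entries of $\alpha$ are invertible.

\emph{Types.} With fibre variables $(s,v)$, the polynomial $H_n$ is bounded by $(4,4,0)$, and by $(3,3,1)$ if $n\le4$. Lemma \ref{lem:change}(2) applies with $y=y_1$. With fibre variables $(y_1,v)$ if $n\le4$, and $(y_2,v)$ if $n\ge5$, it is bounded by $(5,1,1)$ and by $(6,2,0)$. So $Y$ is a limit of all the pairs in question. We now apply Proposition \ref{prop:criteria}(2) to the generic point of $Y$.

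\emph{The class $\alpha$ vanishes at infinity.} Let $Q\in Y(\kappa((\pi)))$ satisfy $\alpha(Q)\ne0$. We show that $Q$ is integral. The Pfister form of $\alpha(Q)$ is anisotropic \cite{EL}. Since $-1$ is a square, its diagonal entries are the squarefree monomials in the entries of $\alpha$. By Hensel's lemma, an anisotropic diagonal form over $\kappa((\pi))$ satisfies
\begin{equation}\label{eq:min}
\ord\sum c_i\zeta_i^2=\min_i\ord(c_i\zeta_i^2).
\end{equation}
The equation $H_n=0$ writes $\mu x^2$ as a value of this Pfister form, because the other displayed terms belong to distinct square classes of monomials. Thus each of those terms has order at least $\ord(\mu x^2)$.

Let $n\le4$. By \eqref{eq:min} we have $\ord(1+s)=\min(0,\ord s)$, and likewise for $x$. Hence
\[
0\le\ord\frac{x(1+s)^2(1+x)^2}{sx^2}=-|\ord s|-|\ord x| ,
\]
and $s$, $x$ are units. For $n\ge5$, the identity
\[
(swx^2)^9=(wx^3)^3\,(s^2x^3)^2\,(s^2w^3)\,(swx)^3
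\]
forces the four monomials on the right to have the same order as $swx^2$. Comparing $swx$, $wx^3$ and $s^2x^3$ with $swx^2$ in turn shows that $x$, $s$ and $w$ are units. In both cases $\ord(\mu x^2)=0$, so $v$ and the $y_i$ are integral. Thus $Q\in Y(\kappa[[\pi]])$.

\emph{The class $\alpha$ is nonzero in $\mbC(Y)$.} Otherwise it vanishes in $k_1(Y)$ for some finite extension $k_1$ of $\overline{\mbQ}(\epsilon)$. Specialising at a place of $k_1$ over $\epsilon=0$, we find that $\alpha$ vanishes in the function field of the integral hypersurface $\{H_n|_{\epsilon=0}=0\}$ over $\overline{\mbQ}$. Let $K_0$ be the rational function field over $\overline{\mbQ}$ in the entries of $\alpha$. Over $K_0$ this hypersurface is a smooth quadric, with the rational point given by $y_1=x$, $v=0$ and $y_i=0$ for $i\ge2$. So its function field is purely transcendental over $K_0$. This is a contradiction, since iterated residues show that $\alpha\ne0$ over $K_0$.
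\end{proof}

\subsection{Proof of the theorem and the corollaries}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:large} and \ref{prop:small} were proved by exhibiting limits which violate Proposition \ref{prop:criteria}. Their conclusions therefore hold for all larger types as well. Together they cover $(5,1,1)$, $(6,2,0)$, $(4,4,0)$ and $(4,2,2)$ for all $n\ge3$, and $(3,3,1)$ for all $n\ge3$ other than $5$.

By Lemma \ref{lem:minimal}, only type $(3,3,3)$ with $n=5$ remains. By \cite[Theorem 1.3(1)]{FL}, a very general hypersurface of bidegree $(d,2)$ in $\mbP^{n-1}\times\mbP^2$ has no decomposition of the diagonal if $n\ge4$ and $d\ge n-2$. It is then not retract rational \cite[Lemme 1.5]{CTP}. This applies with $n=5$ and $d=3$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:bideg} and \ref{cor:double}]
A hypersurface of bidegree $(d,2)$ has type $(d,d,d)$, so Theorem \ref{thm:main} applies for $d\ge3$. For $d=1$, the generic fibre over $\mbP^2$ is a hyperplane. For $d=2$ and $n\ge5$, it is a smooth quadric in at least five variables, which has a rational point by the Tsen--Lang theorem. In both cases the hypersurface is rational. For $d=2$ and $n=3,4$, a very general member is not stably rational, by \cite{HT} and \cite{HPT} respectively.

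Completing the square in $\xi_2$ identifies the double covers with the conic bundles of type $(2d,2d,0)$. Theorem \ref{thm:main} applies for $d\ge2$. For $d=1$, the projection to $\mbP^1$ is a quadric bundle, so the variety is rational by Tsen's theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:discr}]
In case (1) we have $\deg\Delta\ge2n\ge8$, and in case (2) we have $\deg\Delta\ge n\ge7$. Neither case includes the fivefolds of type $(3,3,1)$, so Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
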